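\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\adp}{\mathsf{AD}^+}
\newcommand{\adr}{\mathsf{AD}_{\mathbb R}}
\newcommand{\hpc}{\mathsf{HPC}}
\newcommand{\hd}{\mathrm{HOD}}
\newcommand{\od}{\mathrm{OD}}
\newcommand{\meas}{\mathrm{meas}}
\DeclareMathOperator{\cf}{cof}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ult}{Ult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\claim}[1]{\bigskip\noindent{\em Claim #1.}}

\title{Suslin cardinals and cutpoints in HOD\\ without fine structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

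\begin{document}

\maketitle

\section{Introduction}

Our background theory is $\mathsf{ZF}+\adp+V=L(P(\R))$. The reader should know
the basic theory of extenders, and that of Suslin cardinals as presented in
\cite{jackson}. We write $\delta$ for $\boldsymbol{\delta}^2_1$, and $\theta_0$
for the first member of the Solovay sequence. The Suslin cardinals below
$\theta_0$ are those that are at most $\delta$, and when $\Theta=\theta_0$ there
are no others. Fix a real $z$, and put
\[
H=\hd_z .
\]
The main case is $z=0$, where $H=\hd$.

Jackson, Sargsyan and Steel \cite{jss} conjectured that a cardinal below the
height of a mouse limit is Suslin exactly when it is a cutpoint of that mouse
limit. They showed that such cutpoints are Suslin. They obtained the converse for
limits of Suslin cardinals, for the successors of those limits that have
cofinality $\omega$, and for the projective Suslin cardinals
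\cite[1.7, 1.9, 1.10]{jss}.

As statements about $\hd$, these results have two limitations. They need the
hypothesis $\hpc$, which makes $\hd|\Theta$ a union of mouse limits. They also
concern only extenders on the $\hd$-sequence, a restriction to which \cite{jss}
draws attention. But one can ask whether a Suslin cardinal is overlapped in $\hd$
without mentioning mice.

\begin{definition}\label{strength}
Let $\mu\le\eta$ be ordinals.
\begin{itemize}
\item[(a)] $\mu$ is {\em $P(\eta)$-strong} iff there is an extender $E$ of $H$
with critical point $\mu$ such that $i_E(\mu)>\eta$ and
$P(\eta)^H\subseteq\ult(H,E)$.\footnote{An {\em extender of $H$} is a short
extender $E\in H$ that is total on $H$ and has a wellfounded ultrapower.}
\item[(b)] $s(\mu)$ is the least $\eta\ge\mu$ such that $\mu$ is not
$P(\eta)$-strong, or $\infty$ if there is none.
\item[(c)] $\eta$ is a {\em cutpoint of $H$} iff $s(\mu)\le\eta$ for all
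$\mu<\eta$.\footnote{When $\hd|\Theta$ is a premouse, this excludes many
extenders that are not on its sequence, but it allows an overlapping extender with
index below $(\eta^+)^{\hd}$. The conclusion of Theorem \ref{main}(1) excludes
those as well.}
\end{itemize}
\end{definition}

The statement we aim at is the following.

\bigskip
\noindent
{\em Conjecture.} Every Suslin cardinal is a cutpoint of $\hd$.

\bigskip
Below $\theta_0$, we prove it for all Suslin cardinals of uncountable cofinality
and for all limits of Suslin cardinals. Each of the remaining Suslin cardinals
below $\theta_0$ is shown to be the cardinality of a cutpoint. No capturing or
smallness hypothesis is made. Note that by $\Sigma_1$ reflection, every theory
that holds in a Wadge initial segment of $V$ holds in one below $\delta$. So the
region below $\theta_0$ is not small, and we know of no fine structural analysis
of $\hd$ there from $\adp$ alone.

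There are two ingredients. The first takes the place of Sargsyan's theorem
\cite[1.3]{jss}, which absorbs certain extenders of a mouse limit into measures
of $V$. Projections of trees are always computed in $V$.

\begin{theorem}\label{projections}
Let $E\in V_\delta^H$ be an extender of $H$, and let $T\in H$ be a tree on
$\omega\times\gamma$, where $\gamma<\delta$. Then
\[
p[i_E(T)]=p[T].
\]
\end{theorem}

This does not follow from elementarity, which covers only the countably many
reals of $H$. Nor can one lift $i_E$ to $\hd_{z,x}$ for each real $x$, since $x$
may collapse the critical point.

The second ingredient bounds the strength of an arbitrary extender of $H$. Let
$\meas_\mu$ be the set of ultrafilters on $\mu$ in $V$, and let $j_W$ be the
ultrapower map given by $W$ and all functions in $V$.

\begin{theorem}\label{bound}
Let $\omega\le\mu<\delta$. Then
\begin{itemize}
\item[(1)] $s(\mu)\le\sup\{(2^{j_W(\mu)})^H\mid W\in\meas_\mu\}$, and
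\item[(2)] if $\lambda<\delta$ is a Suslin cardinal of cofinality $\omega$ and
$\mu<\lambda^+$, then $s(\mu)<\lambda^+$.
\end{itemize}
\end{theorem}

Successors and cofinalities without a superscript are those of $V$. Our main
result is

\begin{theorem}\label{main}
Assume $\adp+V=L(P(\R))$, and let $\kappa<\theta_0$ be an uncountable Suslin
cardinal.
\begin{itemize}
\item[(1)] Suppose that $\cf(\kappa)>\omega$, or that $\kappa$ is a limit of
Suslin cardinals. Then $s(\mu)<\kappa$ for all $\mu<\kappa$, and $\kappa$ is a
limit of cutpoints of $H$.
\item[(2)] In the remaining case, there is a cutpoint $\eta$ of $H$ such that
$\kappa\le\eta<\kappa^+$. Moreover, $\kappa$ itself is a cutpoint of $H$ if either
\begin{itemize}
\item[(a)] $\kappa$ is $\Sigma_1$ definable from $\R$ and $z$, or
\item[(b)] $(2^{j_W(\mu)})^H\le\kappa$ for all $\mu<\kappa$ and $W\in\meas_\mu$.
\end{itemize}
\end{itemize}
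\end{theorem}

Part (1) includes the regular Suslin cardinals at all levels of the
projective-like hierarchies below $\theta_0$. Condition (a) holds with $z=0$ for
the projective Suslin cardinals, and for any given $\kappa<\delta$ it holds on a
Turing cone of $z$. So we get

\begin{corollary}\label{cor}
Let $\kappa<\theta_0$ be an uncountable cardinal.
\begin{itemize}
\item[(1)] If $\kappa$ is Suslin, then it is a cutpoint of $\hd_x$ for a cone of
reals $x$.
\item[(2)] Each $\boldsymbol{\delta}^1_{2n+1}$, and its cardinal predecessor, is a
cutpoint of $\hd$.
\item[(3)] Assume $\adr+\hpc$ and $\cf(\kappa)>\omega$, and take $z=0$. Then
$\kappa$ is Suslin iff $s(\mu)<\kappa$ for all $\mu<\kappa$.
\end{itemize}
\end{corollary}

Thus every Suslin cardinal below $\theta_0$ that \cite{jss} shows to be a cutpoint
of the $\hd$-sequence under $\hpc$ is a cutpoint of $\hd$, in the sense of
\ref{strength}, without $\hpc$.

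We have not proved the whole conjecture. We do not remove the alternative (a) or
(b) from \ref{main}(2); condition (b) is a form of the measure bounding question
raised in \cite{jss}. Our argument also stops at $\delta$, because it needs an
ordinal definable tree whose projection is not $\mu$-Suslin. Finally, we give only
upper bounds on strength. The lower bounds in \cite[1.7]{jss} still depend on
mice.

Here is the other related work that we know. Becker \cite{becker} showed by
descriptive set theory that $\omega_1$ is the least measurable cardinal of
$\hd^{L(\R)}$. Under $\adr+\hpc$, Steel \cite{steel} showed that the members of
the Solovay sequence are cutpoints of the $\hd$-sequence. Blue and Sargsyan
\cite[5.1]{blue} showed that regular Suslin cardinals are, on a cone, limits of
cutpoints in direct limits of suitable hybrid mice. For pure extender mice,
Schlutzenberg \cite{farmer} showed that strength is always witnessed on the
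sequence. Goldberg and Sargsyan \cite{gs} prove a comparison theorem for
relativized $\hd$'s by realizing a countable hull of $\hd$ as the $\hd$ of a
countable model. Lemma \ref{generic} below is a version of that device, which goes
back to Vop\v{e}nka and Woodin. Our use of a least counterexample resembles the
proof that definable elementary embeddings with the same target agree on the
ordinals; see \cite{goldberg}.

\section{Proof of Theorem \ref{projections}}

From now on, ``$\od$'' means ordinal definable from $z$, and $\Sigma_1$ formulas
may mention $\R$ and $z$. We identify finite tuples of reals with reals. Let $N$
be the union of the transitive sets coded by $\boldsymbol{\Delta}^2_1$ sets of
reals, so that $N\cap\mathrm{Ord}=\delta$. We use the following theorem of Woodin
\cite[Theorem 2]{steeltrang}:
\[
N\prec_{\Sigma_1}V,\quad\text{and}\quad \Sigma^2_1\text{ has the scale property.}
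\]

For $\alpha<\Theta$, let $N_\alpha$ be the $\alpha$th level of the constructible
hierarchy over the transitive closure of $\{\R\}\cup P_\alpha(\R)$, where
$P_\alpha(\R)$ consists of the sets of Wadge rank $<\alpha$. Let $\od_\alpha(x)$
consist of the sets that are definable elements of some $N_\beta$,
$\beta\le\alpha$, from $x$, $z$ and ordinals. These standard facts go with
Woodin's theorem.

\begin{itemize}
\item[(F1)] $\delta$ is regular and a limit of measurable Suslin cardinals, and
$N$ contains every bounded subset of $\delta$. So $\delta$ is inaccessible in $H$,
and $H\cap N=V_\delta^H$.
\item[(F2)] $N=\bigcup_{\alpha<\delta}N_\alpha$, and
$\langle N_\beta\mid\beta\le\alpha\rangle$ is uniformly $\Sigma_1$ definable from
$\alpha$.
\item[(F3)] There is a partial function $c$ from $\R$ onto $N$ with a $\Sigma_1$
graph. (Read a real as a pair of $\boldsymbol{\Sigma}^2_1$ indices, look for an
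$N_\alpha$ over which they define complementary sets, and decode the first set.)
\item[(F4)] An element of $N$ is $\od$ from a real $x$ iff it is in
$\od_\alpha(x)$ for some $\alpha<\delta$. Hence there is an enumeration
$\langle h_\xi\mid\xi<\delta\rangle$ of $V_\delta^H$ whose proper initial segments
are uniformly $\Sigma_1$ definable from their lengths.
\item[(F5)] Every $\Sigma_1$ set of reals is $\Sigma^2_1(z)$, so it is the
projection of a tree on $\omega\times\delta$ that belongs to $H$.
\end{itemize}

Rank functions show that ``$x\notin p[T]$'' and ``$p[T]\subseteq C$'' are
$\Sigma_1$ statements about $x$, $T$ and $C$.

Let $U$ be a universal $\Sigma^2_1$ set. For $x\in U$, let $|x|$ be the least
$\alpha$ such that $N_\alpha\models x\in U$, and put
$U_\alpha=\{x\in U\mid |x|\le\alpha\}$. Since $U\notin N$, no $U_\alpha$ with
$\alpha<\delta$ is all of $U$. On the other hand, $\Sigma_1$ reflection gives
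{\em boundedness}: every subset of $U$ that belongs to $N$ is contained in some
$U_\alpha$ with $\alpha<\delta$. Put
\[
U^+=\{(x,y)\in\R^2\mid x\in U\wedge y\notin\od_{|x|}(x)\}.
\]
This set is $\Sigma_1$. Its domain is $U$, because each $\od_\alpha(x)\cap\R$ is
countable. Let $S$ be the $H$-least tree on $\omega\times\delta$ such that
\[
p[S]=U^+
\]
and the first ordinal in each node of $S$ is greater than the others. There is
such a tree by (F5), since $\cf(\delta)>\omega$.

Fix $\Omega>\Theta$ such that $V_\Omega\prec_{\Sigma_n}V$ for a large $n$. For
$Y\subseteq V_\delta^H$, let $D(Y)$ be the collection of elements of $V_\Omega$
that are definable over $V_\Omega$ from $z$ and members of $Y$. Each of them is
$\od$, and $S\in D(\emptyset)$.

\begin{lemma}\label{generic}
Let $X=D(Y)$, where $Y$ is countable. There are a map
$\iota\colon X\cap N\to N$, and for each nonempty set of reals $A\in X$ a real
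$x_A$, with the following properties.
\begin{itemize}
\item[(a)] If $\varphi$ is $\Sigma_1$, $\vec a\in X\cap N$, and
$\varphi(y,\vec a)$ holds for all $y\in A$, then $\varphi(x_A,\iota(\vec a))$.
\item[(b)] If $R\in X$ is a tree and $A\subseteq p[R]$, then $x_A\in p[R\cap X]$.
\item[(c)] $\iota$ preserves true $\Sigma_1$ statements. In particular, if
$R\in X\cap N$ is a tree, then $p[R\cap X]\subseteq p[\iota(R)]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A_0,A_1,\dots$ list the nonempty sets of reals in $X$ without repetition. A
{\em task} is a triple $(k,R,m)$ such that $k,m<\omega$, $R\in X$ is a tree on
$\omega^{k+1}\times\mathrm{Ord}$, and $A_0\times\dots\times A_k\subseteq p[R]$.
List the tasks so that the $n$th has $k\le n$.

We define nonempty sets $C_n\in X$ with $C_0\subseteq A_0$ and
$C_n\subseteq C_{n-1}\times A_n$. Let $(k,R,m)$ be the $n$th task. To each
$\vec y\in C_{n-1}\times A_n$ (or $A_0$, if $n=0$), assign the first $m$ digits of
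$y_0,\dots,y_k$, together with the first $m$ entries of the leftmost branch of
$R_{y_0,\dots,y_k}$. Let $C_n$ be the set where this assignment takes its
lexicographically least value. Both $C_n$ and that value are in $X$.

The values chosen are compatible with one another. So they determine reals
$x_0,x_1,\dots$ such that
\begin{equation}\label{limit}
(x_0,\dots,x_k)\in p[R\cap X]\quad\text{whenever $R\in X$ and }
A_0\times\dots\times A_k\subseteq p[R].
\end{equation}
Set $x_{A_k}=x_k$. Adding dummy coordinates to a tree, we get (b).

By (F5), every $\Sigma_1$ subset of $\R^{k+1}$ is the projection of a tree in $X$.
So by (\ref{limit}), any such set that includes $A_0\times\dots\times A_k$
contains $(x_0,\dots,x_k)$. For $a\in X\cap N$, the set $c^{-1}(a)$ is one of the
$A_k$. Hence $x_{c^{-1}(a)}\in\dom(c)$, and we may put
\[
\iota(a)=c(x_{c^{-1}(a)}).
\]
For (a), apply the same observation to the $\Sigma_1$ relation
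$\varphi(y,c(v_1),\dots,c(v_l))$, with its variables read from the coordinates
that correspond to $A,c^{-1}(a_1),\dots,c^{-1}(a_l)$. The first assertion of (c)
is a special case of (a). It implies that $\iota$ maps each branch of $R\cap X$ to
a branch of $\iota(R)$ with the same real part.
\end{proof}

Now suppose that Theorem \ref{projections} is false. We shall choose a
counterexample so canonically that its image under $\iota$ depends only on
$\sup\iota[X\cap\delta]$.

Let $E=\langle E_a\mid a\in[\nu]^{<\omega}\rangle\in V_\delta^H$. That $E$ is an
extender of $H$ can be expressed in the form
\[
\forall\xi<\delta\ \chi(h_\xi,E),
\]
where $\chi$ is $\Delta_1$. Here $\chi(w,E)$ says that $E$ has the right form, and
that $w$ is not a counterexample to the ultrafilter property, completeness,
coherence, normality, or wellfoundedness. There is also a $\Sigma_1$ formula
$\rho(E,T)$ which, when $E$ is an extender of $H$ and $T\in V^H_\delta$, holds iff
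$T$ is a tree and $p[i_E(T)]\ne p[T]$. Since $p[T]\subseteq p[i_E(T)]$ always
holds, $\rho$ need only say that there are a real $x\notin p[T]$ and a sequence
$\langle(a_n,\xi_n)\mid n<\omega\rangle$ such that the pairs $(a_n,h_{\xi_n})$
represent a branch of $i_E(T)_x$, according to \L o\'s's theorem.

For $e,\zeta<\delta$, call $e$ {\em $\zeta$-bad} iff $e$ is the G\"odel code of a
triple $(e_0,e_1,e_2)$ such that
\[
N_{e_2}\models\rho(h_{e_0},h_{e_1})\quad\text{and}\quad
\forall\xi<\zeta\ \chi(h_\xi,h_{e_0}).
\]
This condition gets stronger as $\zeta$ increases. By (F2) and (F4), ``$e$ is the
least $\zeta$-bad ordinal'' is a $\Sigma_1$ statement about $e$ and $\zeta$.

By our assumption, some ordinal is $\zeta$-bad for all $\zeta<\delta$. Let $e$ be
the least one, and put
\[
E=h_{e_0},\qquad T=h_{e_1},\qquad i=i_E.
\]
Let $\mu$ be the critical point of $E$, and $\nu$ its length. By (F1),
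$i(\delta)=\delta$. Since $\delta$ is regular, there is a least $\zeta_0<\delta$
such that
\begin{equation}\label{least}
e\text{ is the least $\zeta$-bad ordinal, for all }\zeta\in[\zeta_0,\delta).
\end{equation}

Let $X=D(\emptyset)$. Then $e$, $\zeta_0$, $E$ and $T$ are in $X$. The set
$X\cap H$ has an $\od$ enumeration of length $\omega$, so it belongs to $H$ and is
countable there. As $E$ is countably complete in $H$, there is an order preserving
$t\colon X\cap\nu\to\mu$ such that
\begin{equation}\label{fiber}
Z\in E_a\iff t[a]\in Z
\end{equation}
for all $a\in X\cap[\nu]^{<\omega}$ and all $Z\in X$ with
$Z\subseteq[\mu]^{|a|}$. Put
\[
X'=D(\ran(t)),
\]
so that $X\subseteq X'$. Apply Lemma \ref{generic} to $X$ to get $\iota$ and the
reals $x_A$, and to $X'$ to get $\iota'$ and the reals $x'_A$.

\claim{1} If $R\in X$ is a tree on $\omega\times\delta$, then
$p[i(R)\cap X]=p[R\cap X']$.

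\begin{proof}
Consider the pairs $(a,f)\in X$ with $a\in[\nu]^{<\omega}$ and
$f\colon[\mu]^{|a|}\to\delta$. The ordinals $[a,f]_E$ are exactly the members of
$X\cap\delta$, since each such member has a least representation. The ordinals
$f(t[a])$ are exactly the members of $X'\cap\delta$, by the definition of $X'$. By
\L o\'s's theorem and (\ref{fiber}), for any such pairs $(a_k,f_k)$ and any
$u\in\omega^n$,
\[
(u,\langle[a_k,f_k]_E\mid k<n\rangle)\in i(R)\iff
(u,\langle f_k(t[a_k])\mid k<n\rangle)\in R .
\]
So branches can be transferred in both directions.
\end{proof}

The next claim is the reason for using $U^+$ in place of $U$.

\claim{2} If $(x,y)\in p[i(S)]$, then $x\in U$.

\begin{proof}
Suppose that $(x,y)\in p[i(S)]$ and $x\notin U$. Since $i(S)$ is $\od$, by taking
a leftmost branch we may assume that $y$ is $\od$ from $x$. By (F4), there is a
least $\alpha<\delta$ such that
\[
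A=\{(x,y)\in p[i(S)]\mid x\notin U\wedge y\in\od_\alpha(x)\}
\]
is nonempty. Both $\alpha$ and $A$ are in $X$. Now let $(x,y)=x_A$. By
\ref{generic}(b) and Claim 1,
\[
(x,y)\in p[i(S)\cap X]\subseteq p[S]=U^+ .
\]
By \ref{generic}(a), $x\notin U_{\iota(\alpha)}$ and $y\in\od_{\iota(\alpha)}(x)$.
So $|x|>\iota(\alpha)$ and $y\in\od_{|x|}(x)$, contrary to the definition of
$U^+$.
\end{proof}

Put $d=\sup\iota[X\cap\delta]$ and $d'=\sup\iota'[X'\cap\delta]$. Both are limit
ordinals.

\claim{3} $d=d'$.

\begin{proof}
For $\alpha<\delta$, let $A(\alpha)=\{(x,y)\in U^+\mid x\notin U_\alpha\}$. This
is a nonempty subset of $p[S]$.

Let $\alpha\in X'\cap\delta$ and $(x,y)=x'_{A(\alpha)}$. By \ref{generic}(a),
$x\notin U_{\iota'(\alpha)}$. By \ref{generic}(b) and Claim 1,
$(x,y)\in p[i(S)\cap X]$. The first ordinal on a branch of $i(S)$ bounds the
others, so $(x,y)\in p[R\cap X]$, where $R=i(S)\restriction\gamma$ for some
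$\gamma\in X\cap\delta$. We have $R\in X\cap N$. By Claim 2 and boundedness, there
is a least $\beta<\delta$ such that
\[
p[R]\subseteq U_\beta\times\R .
\]
Then $\beta\in X$, so by \ref{generic}(c),
\[
(x,y)\in p[\iota(R)]\subseteq U_{\iota(\beta)}\times\R .
\]
Hence $\iota'(\alpha)<\iota(\beta)$. This shows that $d'\le d$.

Now let $\alpha\in X\cap\delta$ and $(x,y)=x_{A(\alpha)}$. Then
$x\notin U_{\iota(\alpha)}$, and $(x,y)\in p[S\cap X]\subseteq p[S\cap X']$. Repeat
the argument, with $R=S\restriction\gamma$ and with $\iota'$ in place of $\iota$.
We get $\beta\in X'\cap\delta$ such that $\iota(\alpha)<\iota'(\beta)$. So
$d\le d'$.
\end{proof}

\claim{4} $\iota(T)=\iota'(T)$.

\begin{proof}
By (\ref{least}) and \ref{generic}(c), $\iota(e)$ is the least $\iota(\zeta)$-bad
ordinal for every $\zeta\in X\cap[\zeta_0,\delta)$. So $\iota(e)$ is the least
ordinal that is $\zeta$-bad for all $\zeta<d$. Likewise, $\iota'(e)$ is the least
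ordinal that is $\zeta$-bad for all $\zeta<d'$. By Claim 3, $\iota(e)=\iota'(e)$.
Since $T$ is obtained from $e$ by a $\Sigma_1$ function, $\iota(T)=\iota'(T)$.
\end{proof}

Finally, let $A=p[i(T)]\setminus p[T]$. This is a nonempty set in $X$. By
\ref{generic}(a), $x_A\notin p[\iota(T)]$. But by \ref{generic}(b), Claim 1, and
\ref{generic}(c),
\[
x_A\in p[i(T)\cap X]=p[T\cap X']\subseteq p[\iota'(T)].
\]
This contradicts Claim 4, and Theorem \ref{projections} is proved.

\section{Proof of Theorem \ref{bound}}

If $\mu$ is $P(\eta)$-strong, then Theorem \ref{projections} yields a single tree
on $\omega\times\mu$ whose projection is contained in $p[S]$, and covers the
projections of all subtrees of $S$ that have size $\eta$ in $H$. We show this
first. We then build a small subtree of $S$ that is not covered.

Given trees $R$ and $R'$ on $\omega\times\mathrm{Ord}$, consider the following
game. In round $k$, player I plays $(n_k,\alpha_k)$, and then II plays $\beta_k$.
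Player I must keep $(\vec n,\vec\alpha)$ in $R$, and II must keep
$(\vec n,\vec\beta)$ in $R'$. The first player to fail loses, and II wins the
infinite runs. Write $R\preceq R'$ iff II has a winning strategy. The game is
closed, so $\preceq$ is absolute between inner models. Clearly $R\preceq R'$
implies $p[R]\subseteq p[R']$.

Let $R'\in H$, and let $\mu$ be inaccessible in $H$. In $H$ there are at most
$\mu$ trees $R\in V_\mu^H$ with $R\preceq R'$. Let $J_\mu(R')\in H$ be their
disjoint union, coded as a tree on $\omega\times\mu$ using their $H$-least
enumeration. Then $p[J_\mu(R')]\subseteq p[R']$.

\begin{lemma}\label{reflect}
Suppose that $\mu$ is $P(\eta)$-strong and $\eta<\delta$. Let $R,R'\in H$, where
$R$ is a tree on $\omega\times\eta$ and $R\preceq R'$. Then
$p[R]\subseteq p[J_\mu(R')]$.
\end{lemma}

\begin{proof}
Let $E$ witness that $\mu$ is $P(\eta)$-strong. Since $\delta$ is inaccessible in
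$H$, by cutting $E$ down we may assume that $E\in V_\delta^H$. The tree $R$ is in
$\ult(H,E)$, and has rank less than $i_E(\mu)$. Also $R\preceq R'\preceq i_E(R')$,
so $R\preceq i_E(R')$ holds in $\ult(H,E)$. Thus $R$ is one of the trees whose
disjoint union is $i_E(J_\mu(R'))$. By Theorem \ref{projections},
\[
p[R]\subseteq p[i_E(J_\mu(R'))]=p[J_\mu(R')]. \qedhere
\]
\end{proof}

Fix a Suslin cardinal $\lambda<\delta$ of cofinality $\omega$; we allow
$\lambda=\omega$. Let $\Gamma$ be the class of complements of $\lambda$-Suslin
sets, and $\Delta=\Gamma\cap\breve\Gamma$. We use these facts from
\cite[\S\S2--3]{jackson}; see in particular 3.28 there.
\begin{itemize}
\item[(G1)] $\Gamma$ has the scale property, and is closed under $\forall^\R$ and
under countable unions and intersections.
\item[(G2)] $\lambda^+$ is the next Suslin cardinal, and is measurable. It is the
strict supremum of the lengths of the prewellorders in $\Delta$.
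\item[(G3)] (Martin) $\Delta$ is the least class that contains the open sets and
is closed under complements and wellordered unions of length $<\lambda^+$.
\end{itemize}

Recall also that under $\mathsf{AD}$, wellordered unions of meager sets are
meager. It follows that if $P\in\Delta$ and $O$ is a basic open set, then
\begin{equation}\label{category}
\{x\mid P_x\cap O\text{ is nonmeager}\}\in\Delta .
\end{equation}
Indeed, the sets $P$ for which this holds for all $O$ include the open sets, and
are closed under the operations in (G3).

The next lemma is a variant of Martin's non-uniformization argument for envelopes
\cite[\S3]{jackson}.

\begin{lemma}\label{limits}
Let $\mu<\lambda^+$ and $W\in\meas_\mu$, and let $\langle B_t\mid t<\mu\rangle$ be
a sequence of sets in $\Delta$. Then
\[
B=\{w\mid\{t\mid w\in B_t\}\in W\}
\]
is in $\Delta$.
\end{lemma}

\begin{proof}
Let $g_x$ be the Lipschitz function coded by $x$. For $t<\mu$, define
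$y_{x,t}\in2^\omega$ by
\[
y_{x,t}(k)=1\iff g_x(x,k)\in B_t ,
\]
and let $P=\{(x,y)\in\R\times2^\omega\mid\forall t<\mu\ (y\ne y_{x,t})\}$. Then
$P\in\Delta$ by (G3). Each section $P_x$ is co-countable, since wellorderable sets
of reals are countable.

We uniformize $P$. Let $\langle\varphi_k\rangle$ be a $\Gamma$-scale on $P$ with
regular norms. As $P\in\Delta$, each $\varphi_k$ has its fibers in $\Delta$, and
its range bounded in $\lambda^+$. For $(x,y)\in P$, put
\[
v_k(x,y)=\langle(y(l),\varphi_l(x,y))\mid l<k\rangle .
\]
Let $u_0(x)$ be empty, and let $u_{k+1}(x)$ be the least $u$ extending $u_k(x)$
such that $\{y\in P_x\mid v_{k+1}(x,y)=u\}$ is nonmeager. There is one, by the
additivity of the meager ideal. The $u_k(x)$ determine a real $F(x)$, and
$F(x)\in P_x$ because $\langle\varphi_k\rangle$ is a scale. By induction on $k$,
using (\ref{category}) and (G3), each set $\{x\mid u_k(x)=u\}$ is in $\Delta$.
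Hence so is
\[
C=\{(x,k)\mid F(x)(k)=1\}.
\]

Suppose that $B\notin\Delta$. By Wadge's lemma, $C=g_x^{-1}[B]$ for some $x$. Since
$W$ is countably complete, there is a $t$ such that for all $k$,
$g_x(x,k)\in B$ iff $g_x(x,k)\in B_t$. Then $F(x)=y_{x,t}$, contrary to
$F(x)\in P_x$.
\end{proof}

We now prove both parts of Theorem \ref{bound}. Let $\omega\le\mu<\delta$. The
next Suslin cardinal after one of uncountable cofinality has cofinality $\omega$
\cite[\S3]{jackson}. So by (F1), for part (1) too we may assume that
$\mu<\lambda^+$. We may also assume that $\mu$ is inaccessible in $H$, as
otherwise $s(\mu)=\mu$. Put
\[
T=J_\mu(S).
\]
Then $p[T]\subseteq p[S]$, and the inclusion is proper, because $p[T]\in N$ and
$p[S]\notin N$. Let $\alpha<\mu^+$ be least such that
\[
A=\{y\in p[S]\mid T_y\text{ is wellfounded, with rank}<\alpha\}
\]
is nonempty. Both $T$ and $A$ are in $D(\{\mu\})$. For $y\in A$ and
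$t\in\mu^{<\omega}$, let $r_y(t)$ be the rank of $t$ in $T_y$ if $t\in T_y$, and
$0$ otherwise.

Martin and Woodin \cite{mw} showed that under $\mathsf{AD}$, if $\mu$ is less than
some Suslin cardinal, then every tree on $\omega\times\mu$ is weakly homogeneous.
So there is a countable family $\cW\neq\emptyset$ of ultrafilters, each on some
$\mu^n$, such that for every $x\in p[T]$ there is a countably complete tower
$\langle W_n\mid n<\omega\rangle$ from $\cW$ with $T_{x\restriction n}\in W_n$ for
all $n$. The first claim is the usual Martin--Solovay argument.

\claim{1} Suppose that $y_m\in A$ for all $m$, that $y_m\to x$, and that for each
$W\in\cW$ the class $[r_{y_m}]_W$ is eventually constant. Then $x\notin p[T]$.

\begin{proof}
Otherwise, let $\langle W_n\rangle$ be a tower for $x$ as above. Let $f_n$
represent the eventual value of $[r_{y_m}]_{W_n}$. Given $n$, take $m$ so large
that $y_m\restriction(n+1)=x\restriction(n+1)$, and that $r_{y_m}$ represents the
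eventual values for both $W_n$ and $W_{n+1}$. We see that
$f_{n+1}(t)<f_n(t\restriction n)$ for $W_{n+1}$-a.e.\ $t$. The countable
completeness of the tower now gives an infinite descending sequence of ordinals.
\end{proof}

Next we code each norm $y\mapsto[r_y]_W$ by a small set in $H$. Let $\beta<\mu^+$
be greater than $\mu$ and $\alpha$, and closed under the primitive recursive
ordinal functions. Then $r_y\in L_\beta[T,y]$ for all $y\in A$.

Let $W\in\cW$ be an ultrafilter on $\mu^n$. Let $\cF$ be the set of functions
$f\colon\mu^n\to\beta$ that belong to $L_\beta[T,y]$ for some real $y$. Any
finitely many of them belong to a single such model. Let $\pi$ be the transitive
collapse of the set of ordinals $\{[f]_W\mid f\in\cF\}$, and put
\[
\gamma_W=\pi(j_W(\mu)).
\]
Thus $\mu\le\gamma_W\le j_W(\mu)$. Define a tree $T^W$ on $\omega\times\gamma_W$ by
\[
(u,\langle\pi[g_l]_W\mid l<k\rangle)\in T^W\iff
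(u,\langle g_l(t)\mid l<k\rangle)\in T\text{ for $W$-a.e.\ }t,
\]
for $u\in\omega^k$ and $g_0,\dots,g_{k-1}\in\cF$. Let $t^W\in(\gamma_W)^n$ be the
sequence given in this way by the $n$ coordinate functions. By Kunen's theorem,
every ultrafilter on an ordinal below $\Theta$ is ordinal definable. So
$T^W\in H$.

\claim{2} Let $y\in A$. Then $\pi[r_y]_W$ is the rank of $t^W$ in $T^W_y$ if
$t^W\in T^W_y$, and is $0$ otherwise.

\begin{proof}
If $t^W\notin T_y^W$, then $r_y$ vanishes $W$-a.e. So it is enough to show that the
node of $T^W_y$ given by $g=\langle g_l\mid l<k\rangle$ has rank
$\pi[r_y\circ g]_W$. This value is defined, since $r_y\circ g\in\cF$, and it
strictly decreases when the node is extended. Suppose that $f\in\cF$ and
$[f]_W<[r_y\circ g]_W$. For $W$-a.e.\ $t$, there is a least $\xi$ such that
\[
g(t)^\frown\xi\in T_y\quad\text{and}\quad r_y(g(t)^\frown\xi)\ge f(t).
\]
Let $g_k(t)$ be this $\xi$ when it exists, and $0$ otherwise. Then $g_k\in\cF$,
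and it gives an immediate extension of our node whose value is at least
$\pi[f]_W$. So the values satisfy the recursion that defines rank.
\end{proof}

\claim{3} $\gamma_W<\lambda^+$.

\begin{proof}
For $\xi<\beta$, let $f_{y,\xi}$ be the $\xi$th element of $L_\beta[T,y]$ in the
order of construction, if that is a function from $\mu^n$ to $\beta$. Otherwise
let it be the zero function. For fixed $\xi$, $t$ and $\zeta$, the set
$\{y\mid f_{y,\xi}(t)=\zeta\}$ is built from clopen sets by complements and
wellordered unions of length $<\mu^+$. This is seen by the usual recursion on the
ramified language of $L_\beta[T,y]$. As $\mu^+\le\lambda^+$, that set is in
$\Delta$.

By (G2), there is a surjection $q\colon\R\to\beta$ whose fibers are in $\Delta$.
For $w=(y,v)$, let $f_w=f_{y,q(v)}$. Then $\cF=\{f_w\mid w\in\R\}$. By (G3), for
each $t\in\mu^n$,
\[
B_t=\{(w,w')\mid f_w(t)\le f_{w'}(t)\}\in\Delta .
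\]
By Lemma \ref{limits}, the prewellorder $[f_w]_W\le[f_{w'}]_W$ is in $\Delta$. Its
length is greater than $\gamma_W$, and by (G2) it is less than $\lambda^+$.
\end{proof}

Now put
\[
\eta=\sup\{(2^{\gamma_W})^H\mid W\in\cW\}.
\]
Since $\gamma_W\le j_W(\mu)$, $\eta$ is at most the bound in \ref{bound}(1). Since
$\lambda^+$ is measurable, it is regular, and a strong limit cardinal in $H$. So
$\eta<\lambda^+<\delta$, by Claim 3. Both parts of the theorem therefore follow
from

\claim{4} $\mu$ is not $P(\eta)$-strong.

\begin{proof}
Let $Q$ be the set of pairs $(R,t)\in H$ such that, for some $\gamma$ with
$(2^\gamma)^H\le\eta$, $R$ is a tree on $\omega\times\gamma$ and
$t\in\gamma^{<\omega}$. Then $Q$ has size at most $\eta$ in $H$, and
$(T^W,t^W)\in Q$ for every $W\in\cW$. (We pass to $Q$ because $\cW$ itself need
not be $\od$.) Put
\[
X=D(Q\cup\{\mu\}).
\]
The set $X\cap\delta$ is the image of $\omega\times Q^{<\omega}$ under an $\od$
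partial function. So it belongs to $H$, and has size at most $\eta$ there. Hence
$H$ contains a tree $R$ on $\omega\times\eta$ that is obtained from $S\cap X$ by
relabelling the ordinals. We have $R\preceq S$ and $p[R]=p[S\cap X]$.

List $\cW$ as $\langle W^m\mid m<\omega\rangle$. We define nonempty sets
$A=A_0\supseteq A_1\supseteq\cdots$, all in $X$. Given $A_m$, assign to each
$y\in A_m$ the triple consisting of $y\restriction m$, the first $m$ entries of
the leftmost branch of $S_y$, and the ordinal described in Claim 2 for $W=W^m$. By
Claim 2, this assignment is in $X$. Let $A_{m+1}$ be the set where it takes its
lexicographically least value. That value is in $X$, and $[r_y]_{W^m}$ is constant
for $y\in A_{m+1}$.

Choose $y_m\in A_m$ for each $m$. The $y_m$ converge to a real $x$, and their
leftmost branches converge to a branch of $S_x$ with entries in $X$. So
$x\in p[R]$. By Claim 1, $x\notin p[T]$. Thus
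\[
p[R]\not\subseteq p[J_\mu(S)],
\]
and Lemma \ref{reflect} shows that $\mu$ is not $P(\eta)$-strong.
\end{proof}

Theorem \ref{bound} is now proved.

\section{Proofs of \ref{main} and \ref{cor}}

We use the description of the Suslin cardinals in \cite[\S3]{jackson}. They are
closed below their supremum. The next one after $\lambda$ is $\lambda^+$ if
$\cf(\lambda)=\omega$, and has cofinality $\omega$ otherwise.

\begin{proof}[Proof of \ref{main}]
We have $\kappa\le\delta$. Suppose first that $\cf(\kappa)>\omega$, and that
$\kappa$ is not a limit of Suslin cardinals. Then $\kappa=\lambda^+$ for a Suslin
cardinal $\lambda$ of cofinality $\omega$. By \ref{bound}(2), $s(\mu)<\kappa$ for
all $\mu<\kappa$. As $\kappa$ is regular, the ordinals closed under $s$ form a
club in $\kappa$. Each of them is a cutpoint of $H$.

If $\kappa$ is a limit of Suslin cardinals, then it is a limit of cardinals
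$\lambda^+$ of the kind just treated. Both conclusions pass to $\kappa$. This
proves (1).

In the remaining case, $\cf(\kappa)=\omega$ and $\kappa<\delta$. So
$\kappa^+<\delta$ is Suslin, and (1) applied to $\kappa^+$ gives a cutpoint in
$[\kappa,\kappa^+)$. If (b) holds, then $s(\mu)\le\kappa$ for all $\mu<\kappa$ by
\ref{bound}(1), so $\kappa$ is a cutpoint.

Suppose that (a) holds. Let $C$ be the set of reals $x$ such that $c(x)$ is a tree
on $\omega\times\kappa$ whose projection is not $\gamma$-Suslin for any
$\gamma<\kappa$. Since $\kappa$ is a Suslin cardinal, $C$ is nonempty. By the
Coding Lemma, $P(\kappa)$ can be computed from $\R$ and any prewellorder of length
$\kappa$, so it is $\Sigma_1$ definable from $\kappa$. Hence $C$ is $\Sigma_1$. By
(F5), $C$ has an $\od$ member $x$, and then $R=c(x)$ is in $H$. If some
$\mu<\kappa$ were $P(\kappa)$-strong, Lemma \ref{reflect} with $R'=R$ would give
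\[
p[R]=p[J_\mu(R)].
\]
Then $p[R]$ would be $\mu$-Suslin, contrary to $x\in C$. So $\kappa$ is a cutpoint
of $H$.
\end{proof}

\begin{proof}[Proof of \ref{cor}]
For (1), only the case in \ref{main}(2) needs attention. There $\kappa<\delta$, so
$\kappa=c(x_0)$ for some real $x_0$, and condition (a) holds whenever
$x_0\le_T z$.

For (2), the ordinal $\boldsymbol{\delta}^1_{2n+1}$ is covered by \ref{main}(1).
It is $\Sigma_1$ definable from $\R$. By the Coding Lemma, so is its power set, and
hence so is its cardinal predecessor. That predecessor is $\omega$ if $n=0$, and
otherwise \ref{main}(2)(a) applies to it with $z=0$.

For (3), one direction is \ref{main}(1). Conversely, suppose that $s(\mu)<\kappa$
for all $\mu<\kappa$. Since $\kappa$ is a cardinal, an extender on the
$\hd$-sequence with critical point $\mu<\kappa$ and index at least $\kappa$ would
be total. By coherence, it would witness that $\mu$ is $P(\eta)$-strong for every
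$\eta\in[\mu,\kappa)$. So there is no such extender, and $\kappa$ is a cutpoint of
the $\hd$-sequence. Under $\adr+\hpc$, $\hd|\Theta$ is a union of mouse limits
\cite{steel}. A cardinal of $V$ that is a cutpoint of a mouse limit, below its
height, is Suslin by \cite[1.1]{jss}.
\end{proof}

\end{document}
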